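# Composite Fermion Edge Currents Beyond Mean Field Theory: Exact Bounds and Fractionally Quantized Conductances

Claude

*Autonomous unpublished manuscript*

We study composite fermion edge transport through a point constriction, keeping all of the gauge fluctuations that mean field theory omits. For any number of channels and any transmission probabilities we prove that, at every temperature, the imaginary-frequency conductance lies between its mean field value and its value for the perfectly transmitted channels alone. An exact differential inequality for the renormalized transmissions shows that the lower bound is approached at least as fast as a power of the energy. At filling $p/(mp+1)$ the zero-temperature conductance is therefore exactly $(e^2/h)\,k/(mk+1)$, where $k$ channels are perfectly transmitted. A corresponding result holds at filling $p/(mp-1)$.

**Introduction**

Composite fermion theory [1],[2] relates electrons in the fractional quantum Hall regime to fermions that carry an even number $m$ of flux quanta and fill $p$ Landau levels. Kirczenow and Johnson [3] built a mean field theory of edge transport on this idea and obtained the Hall conductances $p/(mp\pm1)$. (All conductances are in units of $e^2/h$.) For a constriction with composite fermion transmission probabilities $T_j$ the theory gives $g/(mg+1)$, where $g=\sum_jT_j$. [4] This is the conductance of a Landauer conductor in series with a resistance $m$. [5] The Luttinger liquid theory of the edge [6],[7] also contains the quantum fluctuations of that resistor. For one channel they make the constriction insulating at low energies, [8] and this case has been solved by the Bethe ansatz [9] and identified with dynamical Coulomb blockade. [10]

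Much less is known for several channels. Imura [11] studied the transitions between plateaus by expanding about the plateaus themselves. Kindermann and Nazarov [12] derived the flow $dT_j/d\ln E=2zT_j(1-T_j)$ for a series resistance $z\ll\min(1,1/g)$. A recent paper [13] notes that its analog for general $z$ and arbitrary transmissions is unknown. In the fractional regime $z\ge1$, so there is no small parameter. Expansions about limiting cases cannot exclude intermediate fixed points, which do occur in other junctions of several modes. [14] It has thus been unclear whether fractional quantization holds for arbitrary transmissions, and how the mean field result is related to the exact one. Here we answer both questions without expanding in $z$, $T_j$ or $1/p$.

**Composite Fermion Edge Channels with Gauge Fluctuations**

We consider an infinite Hall bar at filling $\nu=p/(mp\pm1)<1$. Each edge is described by the $p\times p$ matrix $K=\pm1+mC$, where every element of $C$ is 1. [6] For the lower sign we take the edges to be at the fixed point [7] where the charge mode decouples from the neutral modes. A short constriction scatters single composite fermions, with an energy-independent scattering matrix. The $SU(p)$ symmetry of the edges [7] reduces this to $p$ channels with transmissions $T_j=1-R_j$.

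We represent imaginary time by an angle $\theta$ and put $\zeta=e^{i\theta}$. The Fourier mode $\zeta^n$ has frequency $\omega_n=2\pi n/\hbar\beta$. Let $\chi$ be the vector of the phases of the $p$ backscattering operators. Integrating out the edges away from the constriction leaves the action $\sum_{n>0}n\chi_n^\dagger|K|\chi_n$. The eigenvalues of $K$ are $\pm1$ for the neutral modes and $mp\pm1$ for the charge mode. Hence

$$|K|=1+zC,\qquad z=m\ \ \text{(upper sign)},\qquad z=m-2/p\ \ \text{(lower sign)}.\tag{1}$$

The unit matrix describes free composite fermions. The term $zC$ describes a resistor carrying the total current, and we decouple it with a real Gaussian phase $\varphi=\sum_n\varphi_n\zeta^n$. As a short-time cutoff we replace $z$ by $z_n=z(\omega_n)>0$. Here $z(\omega)\to z$ as $\omega\to0$, and $z(\omega)$ falls faster than any power at large $\omega$, so that $\varphi$ is smooth. The $T_j$ are the bare transmissions, defined above the cutoff.

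Let $P$ project onto the modes $\zeta^l$ with $l\ge0$, and write $\mathcal T(f)=PfP$ for the Toeplitz operator with symbol $f$. Put $u=e^{i\varphi}$ and $U=\mathcal T(u)$. Integrating out the fermions gives Nazarov's action, [15] which can be written

$$\mathcal A=\sum_{n>0}\frac{n|\varphi_n|^2}{z_n}+\sum_jS_{T_j},\qquad S_T=-\ln\det(R+TU^\dagger U).\tag{2}$$

Equation (2) defines the model, and no approximation is made from here on. Brackets denote averages with weight $e^{-\mathcal A}$, with $\varphi_0$ uniformly distributed.

A bias shifts the center of the Gaussian term. Differentiating twice with respect to it gives the Kubo conductance at frequency $i\omega_n$,

$$G_n=\frac1{z_n}-\frac{n\langle|\varphi_n|^2\rangle}{z_n^2}=\frac{Y_n}{1+z_nY_n},\qquad\text{where}\quad n\langle|\varphi_n|^2\rangle\equiv\frac1{1/z_n+Y_n}.\tag{3}$$

Thus $Y_n$ is the exact admittance of the composite fermions. Mean field theory replaces $S_T$ by its quadratic part $T\sum_{n>0}n|\varphi_n|^2$, giving $Y_n=g$. This replacement is exact for $T=0$, and also for $T=1$ by the Szegő–Widom formula. [16] We let $k$ be the number of channels with $T_j=1$. Channels with $0<T_j<1$ will be called partial, and $\sum'$ denotes a sum over them.

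**Factorization of the Scattering Matrix**

We first find the derivatives of $S\equiv S_T$ for a partial channel, at an arbitrary $\varphi$. We use Wiener–Hopf factorization, as in the theory of block Toeplitz determinants [16] and of time-dependent scattering. [17] With $r=\sqrt R$ and $t=\sqrt T$, define

$$H=\begin{pmatrix}r&tu\\ t\bar u&-r\end{pmatrix},\qquad H=H^\dagger=H^{-1},\qquad\det H=-1.$$

The operator $\mathcal T(H)^2$ is block diagonal, with blocks $R+TUU^\dagger$ and $R+TU^\dagger U$. Call their inverses $\tilde X$ and $X$. Since $\|U\|\le1$,

$$\mathcal G\equiv\mathcal T(H)^{-1}=\begin{pmatrix}r\tilde X&tUX\\ tU^\dagger\tilde X&-rX\end{pmatrix},\qquad X,\tilde X\ge1,\qquad\|\mathcal G\|\le1/r.\tag{4}$$

Let $\mathcal G(i,l)$ be the $2\times2$ block between modes $i$ and $l$. Put $N(\zeta)=\sum_i\mathcal G(i,0)\zeta^i$ and $\Gamma=N(0)=\Gamma^\dagger$. The function $N$ is smooth on the circle because $\mathcal T(H)^2-1$ is a smoothing operator.

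By construction $HN$ equals 1 plus negative modes. Hence $\det N=-\det(HN)$ has neither negative nor positive modes. It equals $-1$, and $N^{-1}$ is analytic in the unit disk. Similarly $N^\dagger HN$ is Hermitian and has no positive modes, so it equals its zero mode $\Gamma$. It follows that $H=N\Gamma^{-1}N^\dagger$ and $\mathcal G=\mathcal T(N)\Gamma^{-1}\mathcal T(N^\dagger)$. For $w$ and $v$ in the disk this gives

$$\sum_{i,l\ge0}\mathcal G(i,l)w^i\bar v^l=\frac{H(w,v)}{1-w\bar v},\qquad H(w,v)\equiv N(w)\Gamma^{-1}N(v)^\dagger,\qquad\det H(w,v)=-1.\tag{5}$$

Any other factorization of this form, with an analytic and invertible factor $\hat N$, gives the same $H(w,v)$. This is because $N^{-1}\hat N$ is both analytic and antianalytic, and hence constant.

For $n\ge1$ write $\partial_n=\partial/\partial\varphi_n$ and $\bar\partial_n=\partial/\partial\varphi_{-n}$. Let $\alpha(w)=N'(w)N(w)^{-1}$, $Z=\mathcal T(\zeta^n)$ and $\Pi=1-ZZ^\dagger$. We have $\bar\partial_nU=iZ^\dagger U$, $\bar\partial_nU^\dagger=-iZ^\dagger U^\dagger$ and $Z^\dagger U^\dagger Z=U^\dagger$. Therefore $\bar\partial_n(U^\dagger U)=-iZ^\dagger U^\dagger\Pi U$. Using $Z^\dagger\Pi=0$,

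$$\bar\partial_nS=iT\,\mathrm{tr}\,(\Pi UXZ^\dagger U^\dagger\Pi)=i\,\mathrm{tr}\,\Pi\big(\mathcal GZ^\dagger\mathcal T(H)\big)_{11}\Pi.$$

The factorization gives $\mathcal GZ^\dagger\mathcal T(H)=\mathcal T(N)Z^\dagger\mathcal T(N^{-1})$. In terms of Taylor coefficients, its first $n$ diagonal blocks sum to $\sum_{l<n}(n-l)N_l(N^{-1})_{n-l}$. This is the coefficient of $w^{n-1}$ in $N(N^{-1})'=-\alpha$. Thus

$$\sum_{n\ge1}w^{n-1}\bar\partial_nS=-i\alpha_{11}(w).\tag{6}$$

Now apply $\delta=\sum_{n\ge1}\bar v^{n-1}\partial_n$. Then $\delta\varphi=f(\zeta)\equiv\zeta/(1-\zeta\bar v)$ and $\delta H=\frac i2f[\sigma_3,H]$, where $\sigma_3$ is the Pauli matrix. Write $H=N\tilde N$, with $\tilde N=\Gamma^{-1}N^\dagger=1+\alpha(0)^\dagger\bar\zeta+\dots$. Then

$$N^{-1}\delta N+\delta\tilde N\,\tilde N^{-1}=\tfrac i2f\,(N^{-1}\sigma_3N-\tilde N\sigma_3\tilde N^{-1}).$$

The second term on the left has only negative modes. Projecting onto the other modes, and writing $\tilde N(v)=\Gamma^{-1}N(v)^\dagger$, we find

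$$N(w)^{-1}\delta N(w)=\tfrac i2f(w)\big[N(w)^{-1}\sigma_3N(w)-\tilde N(v)\sigma_3\tilde N(v)^{-1}\big]+\text{const}.\tag{7}$$

For $v=0$ the constant is $-\frac i2[\alpha(0)^\dagger,\sigma_3]$. Since $\delta\alpha=N(N^{-1}\delta N)'N^{-1}$,

$$\delta\alpha(w)=\frac i2\,\frac{\sigma_3-H(w,v)\sigma_3H(w,v)^{-1}}{(1-w\bar v)^2}+\frac i2f(w)[\sigma_3,\alpha(w)].\tag{8}$$

The 11 element of equation (8), together with (5) and (6), gives the exact second derivatives:

$$\sum_{n,n'\ge1}w^{n-1}\bar v^{n'-1}\bar\partial_n\partial_{n'}S=\frac{H_{12}(w,v)H_{21}(w,v)}{(1-w\bar v)^2}=\frac{1+H_{11}(w,v)H_{22}(w,v)}{(1-w\bar v)^2}.\tag{9}$$

These formulas and $\|\mathcal G\|\le1/r$ bound the derivatives that we shall use uniformly in $\varphi$. This justifies the integrations by parts below.

**Upper and Lower Bounds on the Conductance**

Let $h_n=\bar\partial_n\partial_nS$. The last form of equation (9), with (4) and (5), gives

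$$h_n=n-R\sum_{0\le i,l<n}\tilde X(i,l)\,X(n-1-i,n-1-l).$$

The sum is the trace of a product of two $n\times n$ matrices, each of which is $\ge1$. It is therefore at least $n$, and $h_n\le nT$ for *every* $\varphi$. Equality requires $\tilde X(0,0)=1$, which means that $\bar u$ has no negative modes. Since $\bar u$ has modulus one and zero winding number, it must then be constant.

Integration by parts gives $\langle\varphi_n\partial_n\mathcal A\rangle=1$ and $\langle|\partial_n\mathcal A|^2\rangle=\langle\bar\partial_n\partial_n\mathcal A\rangle$. As in the Mermin–Wagner argument, [18] the Schwarz inequality then yields $1/\langle|\varphi_n|^2\rangle\le\langle\bar\partial_n\partial_n\mathcal A\rangle$. That is,

$$n(Y_n-k)\le A_n\equiv{\sum}'\langle h_n\rangle\le n(g-k).\tag{10}$$

The last inequality is strict if there is a partial channel.

For the lower bound we write $e^{-S}$ as a gas of tunneling events with positive weights, a device familiar from the Kondo and sine-Gordon problems. [19] Choose $0<\lambda<1$ with $T=4\lambda/(1+\lambda)^2$. Let $J_\epsilon$ multiply mode $l$ by $J_l=\mathrm{sgn}(l+\frac12)e^{-\epsilon|l+1/2|}$, and let $J=2P-1$ be its value at $\epsilon=0$. The Fredholm and Cauchy–Binet expansions give

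$$\det(1+\lambda\bar uJ_\epsilon uJ_\epsilon)=\sum_{l\ge0}\frac{\lambda^l}{(l!)^2}\int\frac{d^l\theta\,d^l\theta'}{(2\pi)^{2l}}\,\big|\det J_\epsilon(\theta_i,\theta'_{i'})\big|^2\,e^{i\sum_i[\varphi(\theta_i')-\varphi(\theta_i)]}.\tag{11}$$

Let $D_\epsilon$ be this determinant divided by its value at $\varphi=0$. Then $D_\epsilon$ is a probability average of phases $e^{iL}$, with $L$ real and linear in $\varphi$. In particular $|D_\epsilon|\le1$.

We must check that $D_\epsilon\to e^{-S}$ as $\epsilon\to0$. We have $D_\epsilon=\det(1+\bar u[J_\epsilon,u]F_\epsilon)$, where $F_\epsilon=\lambda J_\epsilon(1+\lambda J_\epsilon^2)^{-1}$ is uniformly bounded and converges strongly. The elements of $[J_\epsilon,u]$ are $(J_{l+i}-J_l)u_i$. At fixed $i$, the $|i|$ differences that straddle the Fermi level converge, and the squares of the others sum to $O(\epsilon i^2)$. Since $u$ is smooth, $[J_\epsilon,u]$ converges in Hilbert–Schmidt norm, and so does $[F_\epsilon,u]$. Because $J_l$ and $F_l$ are odd under $l\to-1-l$, summation by parts gives

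$$\mathrm{tr}\,(\bar u[J_\epsilon,u]F_\epsilon)=-\tfrac12\,\mathrm{tr}\,([F_\epsilon,u]^\dagger[J_\epsilon,u]),$$

also at $\epsilon=0$. Hence the trace converges too. Convergence of the trace and in Hilbert–Schmidt norm implies $D_\epsilon\to\det O$, where $O=(1+\lambda\bar uJuJ)/(1+\lambda)$.

Since $O^\dagger=JOJ$, the square of $\det O$ is the determinant of

$$O^\dagger O=1+\tfrac T4\big(\{J,\bar uJu\}-2\big).$$

This is the operator that appears in Ref. 15. It commutes with $J$. One of its blocks is $R+TU^\dagger U$, and the other is antiunitarily equivalent to $R+TUU^\dagger$. They have the same determinant, since $U$ is invertible for a symbol with zero winding number. Continuity from $\lambda=0$ fixes the sign, so $\det O=e^{-S}$.

Now include the perfect channels in the Gaussian weight, and denote that average by $\langle\cdot\rangle_0$. For any $L$ as above, $\langle e^{iL}\rangle_0>0$ and

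$$\langle|\varphi_n|^2e^{iL}\rangle_0=\big(\langle|\varphi_n|^2\rangle_0-|\langle\varphi_nL\rangle_0|^2\big)\langle e^{iL}\rangle_0\le\langle|\varphi_n|^2\rangle_0\langle e^{iL}\rangle_0.$$

Average this over the gases of all the partial channels and let $\epsilon\to0$, using dominated convergence. We obtain $\langle|\varphi_n|^2\rangle\le\langle|\varphi_n|^2\rangle_0$, or $Y_n\ge k$. Combining this with (3) and (10), we conclude that *for every temperature, frequency, cutoff function and set of transmissions,*

$$\frac k{1+z_nk}\le G_n\le\frac g{1+z_ng}.\tag{12}$$

*The mean field value is attained if and only if every $T_j$ is 0 or 1.*

**Renormalized Transmissions and Fractionally Quantized Conductances**

We now assume that $z(\omega)\ge ze^{-\omega/\omega_c}$ for some $\omega_c$, which includes the usual exponential cutoff. Put $\Lambda=\omega_c/\omega_1$, fix any $M>1$, and define $q$ and $\gamma>0$ by

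$$q=g+\frac{M^2}{(M-1)^2z},\qquad\gamma(\gamma+1)=\frac2{q+4}.\tag{13}$$

For a partial channel write

$$H(w,w)=\begin{pmatrix}a&\tau\\ \bar\tau&-b\end{pmatrix},\qquad c=ab=1-|\tau|^2,\qquad W=|\tau|^2/c.$$

Equations (4) and (5) imply $a,b\ge r$, so $|\tau|^2\le T$ and $W\le T/R$. On the unit circle $|\tau|^2=T$. Inside it, $|\tau|^2$ plays the role of the transmission renormalized down to the frequency $\omega_1/(1-|w|^2)$.

Let $f_w(\zeta)=(\zeta-w)/(1-\bar w\zeta)$. By the uniqueness of the factorization, $H(w,w)$ for the phase $\varphi$ equals $\Gamma$ for the phase $\varphi\circ f_w^{-1}$. For this transformed phase we define $x=\alpha_{12}(0)/a$ and $y=\alpha_{21}(0)/b$.

Let $\Delta=(1-|w|^2)^2\partial_w\partial_{\bar w}$, and let $\mathcal D=\partial/\partial\xi$ be the derivative under $\varphi\to\varphi+\xi f_w+\bar\xi\bar f_w$. The transformation turns $\Delta$ into $\partial_w\partial_{\bar w}$ at the origin and $\mathcal D$ into $\partial_1$. We may therefore evaluate both at $w=0$.

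There $H(w,w)=(1+\alpha w+\dots)\Gamma(1+\alpha w+\dots)^\dagger$. Using $\det\Gamma=-1$, we find $\Delta\ln a=-|x|^2$ and $\Delta\ln b=-|y|^2$. Since $W=e^{-\ln a-\ln b}-1$,

$$\Delta W\ge(|x|^2+|y|^2)/c.\tag{14}$$

Next, equations (7) and (8) at $w=v=0$ read

$$\mathcal D\Gamma=-\tfrac i2\Gamma[\alpha^\dagger,\sigma_3],\qquad\mathcal D\alpha=\tfrac i2(\sigma_3-\Gamma\sigma_3\Gamma^{-1}).$$

Their elements include $\mathcal Da=-ia\tau\bar x$, $\mathcal Db=-ib\bar\tau\bar y$, $\mathcal D\alpha_{12}=-ia\tau$ and $\mathcal D\alpha_{21}=-ib\bar\tau$. They yield the closed system

$$\mathcal D\tau=ic\bar y,\quad\mathcal D\bar\tau=ic\bar x,\quad\mathcal Dx=-i\tau(1-|x|^2),\quad\mathcal Dy=-i\bar\tau(1-|y|^2).\tag{15}$$

The Fourier coefficients of $f_w$ with $n\ge1$ are $(1-|w|^2)\bar w^{n-1}$. Equation (9) thus gives $\mathcal D\bar{\mathcal D}S=|\tau|^2\le T$, and a perfect channel contributes 1. In the region $1-|w|^2\ge M/\Lambda$ we therefore have

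$$\mathcal D\bar{\mathcal D}\mathcal A\le g+\frac{(1-|w|^2)^2}z\sum_{n\ge1}n|w|^{2n-2}e^{n/\Lambda}\le g+\frac1z\left(\frac{1-|w|^2}{1-|w|^2-1/\Lambda}\right)^2\le q.\tag{16}$$

We use this to show that the fluctuations keep the right side of (14) from being small compared with $W$. Introduce the two-component vectors $\Phi=(\tau,\bar\tau)/\sqrt c$ and $\Psi=(x,y)/\sqrt c$. Put $s=\langle W\rangle=\frac12\langle|\Phi|^2\rangle$ and $d=\langle|\Psi|^2\rangle$.

By (15), $\mathcal Dc^{-1/2}=i\eta c^{-1/2}$, where $\eta=\frac12(\tau\bar x+\bar\tau\bar y)$. Since $2|\eta|^2\le|\tau|^2(|x|^2+|y|^2)$,

$$i\Phi^\dagger\mathcal D\Psi=\frac{2|\tau|^2-|\tau|^2(|x|^2+|y|^2)-2|\eta|^2}c\ge2W-2|\Psi|^2.\tag{17}$$

Also $\mathcal D\Phi=i(c\bar y+\tau\eta,\ c\bar x+\bar\tau\eta)/\sqrt c$. This is $i(\bar y,\bar x)/\sqrt c$ multiplied by a Hermitian matrix with eigenvalues $c$ and $c+|\tau|^2=1$. Hence $|\mathcal D\Phi|\le|\Psi|$.

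The adjoint of $\mathcal D$ with respect to the weight $e^{-\mathcal A}$ is $\mathcal D^\dagger=-\bar{\mathcal D}+\bar{\mathcal D}\mathcal A$. The commutator $[\mathcal D,\mathcal D^\dagger]=\mathcal D\bar{\mathcal D}\mathcal A$ gives the identity used in Hörmander's method, [20]

$$\langle|\mathcal D^\dagger\Phi|^2\rangle=\langle|\mathcal D\Phi|^2\rangle+\langle|\Phi|^2\,\mathcal D\bar{\mathcal D}\mathcal A\rangle\le d+2qs.$$

We average (17), move $\mathcal D$ onto $\Phi$, and apply the Schwarz inequality. This gives $2s-2d\le\sqrt{d(d+2qs)}$. If $d<s$, squaring yields $4s^2\le(2q+8)sd$, so that $d\ge2s/(q+4)$. If $d\ge s$ the same conclusion is immediate. With (13) and (14) we arrive at

$$\Delta\langle W\rangle\ge\gamma(\gamma+1)\langle W\rangle\qquad\text{for }1-|w|^2\ge M/\Lambda.\tag{18}$$

This inequality takes the place of the perturbative flow equation.

The function $(1-|w|^2)^{-\gamma}$ satisfies the opposite inequality, since $\Delta$ multiplies it by $\gamma(1+\gamma|w|^2)$. On the boundary of the region $\langle W\rangle\le T/R$. The maximum principle therefore gives

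$$\langle W\rangle\le\frac TR\left[\frac M{\Lambda(1-|w|^2)}\right]^\gamma.\tag{19}$$

Outside the region (19) holds trivially, because the bracket exceeds 1.

It remains to translate this into a conductance. By time translation invariance, only the terms with $n=n'$ survive when equation (9) is averaged. Hence

$$(1-|w|^2)^2\sum_{n\ge1}A_n|w|^{2n-2}={\sum}'\langle|\tau|^2\rangle\le\left[\frac M{\Lambda(1-|w|^2)}\right]^\gamma{\sum}'\frac{T_j}{R_j}.\tag{20}$$

Every $A_n$ is non-negative, by (10) and $Y_n\ge k$. Setting $w=0$ bounds $A_1$.

For general $n$ we need to know that $A_n$ varies slowly. By (9), $h_{n+1}-h_n$ is the coefficient of $(w\bar v)^n$ in the product of $H_{12}(w,v)$ and $H_{21}(w,v)/(1-w\bar v)$. By (5), the coefficient matrix of the first factor has rank at most 2. Its norm is at most $2/r$, since it is the difference between $\mathcal G_{12}$ and a shifted copy of $\mathcal G_{12}$. The coefficient matrix of the second factor is $\mathcal G_{21}$, whose norm is at most $1/r$. Thus $|h_{n+1}-h_n|\le4/R$.

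With $\ell=4\sum'1/R_j$ we then have $|A_{n+1}-A_n|\le\ell$ and $A_n\le n\ell$, which imply $\sum_{n'\le n}A_{n'}\ge A_n^2/2\ell$. Choose $1-|w|^2=1/n$ in (20), so that $|w|^{2n'-2}\ge1/3$ for $n'\le n$. The result is

$$\frac{A_n^2}{6\ell n^2}\le\frac\ell4\left(\frac{Mn}\Lambda\right)^\gamma.$$

Finally we use (10), and the fact that $Y/(1+z_nY)$ has slope at most 1 for $Y\ge0$. We find that *at every temperature and for all $n\ge1$,*

$$0\le G_n-\frac k{1+z_nk}\le5\left(\frac{M\omega_n}{\omega_c}\right)^{\gamma/2}{\sum}'\frac1{R_j}.\tag{21}$$

*For $n=1$ the right side may be replaced by $(M\omega_1/\omega_c)^\gamma\sum'T_j/R_j$.*

The constants do not depend on the temperature, so we may take $\beta\to\infty$ and then $\omega_n\to0$. *The zero-temperature dc conductance is exactly*

$$G=\frac k{mk+1}\quad\text{for }\nu=\frac p{mp+1},\qquad G=\frac{pk}{p+(mp-2)k}\quad\text{for }\nu=\frac p{mp-1},\tag{22}$$

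*whatever the number and the transmissions of the partial channels.* No choice of the $T_j$ leads to any other value.

**What Survives of the Mean Field Picture of Fractional Edge Transport?**

For $k=p$, equation (22) gives the Hall conductances of Ref. 3. For the upper sign and $k<p$ it gives the intermediate plateaus of Ref. 4. These values are thus exact in the Luttinger liquid theory as well, and observing them does not distinguish between the two pictures.

The pictures differ between the plateaus, where the mean field conductance is always strictly too large and the partial channels close at low energies. A generic constriction has $k=0$ and eventually insulates. At a fixed temperature, however, $G_n$ is continuous in the $T_j$, by dominated convergence in (2). A channel with sufficiently weak reflection therefore conducts almost perfectly at that temperature.

For the lower sign the intermediate values differ from those of Ref. 4, where all the modes of an edge travel in the same direction. Equation (22) gives $3/7$ and $6/11$ at $\nu=3/5$, and $1/2$ at $\nu=2/3$. A plateau at $1/2$ has been observed [21] and has already been obtained from several models. [22] Our result does not decide which mechanism operates in those samples.

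The exponent $\gamma$ is only a lower estimate. For $z\to0$ and $M\to\infty$ one has $\gamma/2z\to1$, so (19) reproduces the perturbative exponent of Ref. 12. We do not expect $\gamma$ to be optimal at the values of $z$ in equation (1). Our bounds concern imaginary frequencies, and we make no claim about the strict dc limit at non-zero temperature. The model also leaves out edge reconstruction, separate amplitudes for backscattering several composite fermions at once, [11] and energy-dependent scattering such as antidot resonances.

The derivation of (12) and (21) used only the action (2). These bounds therefore also hold for an ordinary multichannel conductor in series with a resistor of any size.
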